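\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Entanglement between regions of an ideal Bose gas fades at the level spacing,\\ not at the condensation temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the entanglement between two regions of a trapped ideal Bose gas of fixed particle number $N$ when the rest of the gas is traced out. Starting from the exact canonical state, we prove that the logarithmic negativity converges as $N\to\infty$ and express the limit through the ground-state wavefunction and the one-body density matrix of the thermal cloud. For a box or a harmonic trap the convergence is uniform in the temperature. The limit is positive at every temperature, but it decays exponentially once the temperature exceeds the level spacing, and in a box we obtain exponential bounds from both sides. For any fixed number of regions we also bound the distance to a fully separable state, uniformly in $N$. It follows that the negativity vanishes in the thermodynamic limit at every fixed positive fraction of the condensation temperature, even in the presence of off-diagonal long-range order.
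\end{abstract}
\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) is coherent over its whole extent, and it is natural to ask whether the regions of space that it occupies are entangled. Simon \cite{Simon} showed that any two regions of a pure condensate of fixed particle number are entangled, and left non-zero temperature open. Later work tied this entanglement to off-diagonal long-range order \cite{HAKV,KW}. Heaney \cite{Heaney} derived a finite-temperature witness for two regions, with the remainder of the gas traced out, and found entanglement that builds up below the condensation temperature $T_C$. That derivation replaces the $N$-boson state by $N$ copies of a one-particle state and applies a purity criterion made for Gaussian states, so it does not determine the entanglement of the canonical ensemble itself.

More is now known about neighbouring questions. The grand canonical ideal gas is separable at all temperatures \cite{LuGrover}. Canonical ensembles are generically entangled across a cut at all finite temperatures \cite{Ma,Garratt,Negari}, by arguments that use the fixed total particle number of the two sides. For regions that do not fill the system, the negativity has been calculated for pure states of identical particles \cite{Castro,DellAnna} and for ground states of collective spin models \cite{Wichterich}. The separability temperature has also been found for a discretised Bogoliubov model of a one-dimensional gas \cite{Mathe}. To our knowledge, the amount of entanglement in the setting of Ref.~\cite{Heaney} has remained undetermined at every non-zero temperature.

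Here we determine it for large $N$. For a box or a harmonic trap we show that the logarithmic negativity $\E_N(T)$ satisfies
\begin{equation}
\sup_{T\ge0}|\E_N(T)-\E_\infty(T)|\to0\qquad(N\to\infty),
\end{equation}
where $\E_\infty$ is an explicit function that varies on the scale of the level spacing. Since $T_C$ exceeds the level spacing by a power of $N$, the condensation transition leaves no trace in this limit.

After fixing notation, we derive $\E_\infty$ for a general trap in section \ref{two}. Its relation to spatial coherence is the subject of section \ref{coh}, and section \ref{ex} specialises to the box and the harmonic trap. Section \ref{multi} treats any number of regions and gives the estimate, uniform in $N$, that carries the result through the transition. We conclude in section \ref{end}.

\subsection{The canonical Bose gas}

We set $\hbar=2m=k_B=1$ and $\beta=1/T$. The one-particle Hamiltonian is $h=-\Delta+V$, with $V\ge0$, on a connected open set $\Omega\subset\mathbb R^d$ with Dirichlet conditions. We assume $\tr\,e^{-\beta h}<\infty$ for all $\beta>0$. The eigenfunctions $\phi_k$ are real, the energies are $E_0<E_1\le\dots$, and $\phi=\phi_0>0$. Put $\omega=h-E_0$ and $K=e^{-\beta\omega}$, with eigenvalues $\kappa_k$.

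The trap is held fixed as $N$ grows. After a rescaling of lengths this includes the usual thermodynamic limit. In three dimensions, $T_C\propto N^{2/3}$ in a box and $T_C\propto N^{1/3}$ in a harmonic trap.

The canonical state is $\rho_N=K^{\otimes N}/Z_N$ on the symmetric subspace. Let $\zeta$ be a centred complex Gaussian vector with covariance $K$. By Wick's theorem, the mean of $|\zeta^{\otimes N}\ra\la\zeta^{\otimes N}|$ is $N!\,K^{\otimes N}$ on that subspace. This gives the standard representation
\begin{equation}\label{mix}
\rho_N=\av\,|u^{\otimes N}\ra\la u^{\otimes N}|,\qquad u=\zeta/\|\zeta\|,
\end{equation}
where $\av$ is the Gaussian average reweighted by $\|\zeta\|^{2N}$. Given their moduli, the components $u_k=\la\phi_k,u\ra$ have independent uniform phases. The occupation numbers obey $\bar n_k=N\av|u_k|^2$ and $\la\hat n_j\hat n_k\ra=N(N-1)\av|u_ju_k|^2$ for $j\ne k$.

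\subsection{Spatial modes}

Let $A_1,\dots,A_M$ be disjoint regions, written $A,B$ when $M=2$. Their union is $D$ and the remainder is $C$. Fock space is the tensor product of the Fock spaces of these regions, and our object of study is $\rho_D=\tr_C\rho_N$. For a region $X$ we write $1_X$ for its indicator function, $p_X(u)=\|1_Xu\|^2$ and $p_X=p_X(\phi)$.

Coherent states $|\alpha\ra=\hat D(\alpha)|0\ra$, with $\hat D(\alpha)=e^{\hat a^\dagger(\alpha)-\hat a(\alpha)}$, factorise over regions. If $\hat P_N$ projects onto $N$ particles, then $\hat P_N|\sqrt Nu\ra=\sqrt{w_N}|u^{\otimes N}\ra$ with $w_N=e^{-N}N^N/N!$. Writing the projectors as phase integrals gives
\begin{align}
G(u)&:=\tr_C|u^{\otimes N}\ra\la u^{\otimes N}|=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,H(e^{i\theta}u),\label{G}\\
H(u)&:=k_N\int_{|\tau|\le\pi\sqrt N/2}d\tau\,e^{-2i\sqrt N\tau}\,\tr_C|\alpha_\tau\ra\la\alpha_{-\tau}|,\qquad \alpha_\tau=\sqrt Ne^{i\tau/\sqrt N}u.\label{H}
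\end{align}
By Stirling's formula, $k_N=(\pi w_N\sqrt N)^{-1}$ is less than one and tends to $\sqrt{2/\pi}$. Note that $H(e^{i\theta}u)=U_\theta H(u)U_\theta^\dagger$, where $U_\theta=e^{i\theta\hat N_D}$ is a product of local unitaries.

\subsection{Negativity and the cross norm}

The logarithmic negativity \cite{VW} is $\E_N(T)=\ln\|\rho_D^\Gamma\|_1$, where $\Gamma$ transposes $B$ in the occupation basis of real modes. Closeness in trace norm does not control this quantity when the dimension is large. We therefore use the greatest cross norm \cite{Rudolph},
\begin{equation}
\|X\|_\times=\inf\Big\{\sum_r\prod_{i=1}^M\|X_{r,i}\|_1:\ X=\sum_r\bigotimes_{i=1}^MX_{r,i}\Big\}.
\end{equation}
It is invariant under local unitaries, equals one on fully separable states, and dominates both $\|X\|_1$ and $\|X^\Gamma\|_1$.

The operator $\tr_C|\alpha\ra\la\alpha'|$ is a product, so it depends continuously on $\alpha,\alpha'$ in this norm. For the integrand of (\ref{H}),
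\begin{equation}\label{dyad}
\big\|\tr_C|\alpha_\tau\ra\la\alpha_{-\tau}|\big\|_\times=e^{-x^2/2},\qquad x=\|1_C(\alpha_\tau-\alpha_{-\tau})\|\ge\sqrt{p_C(u)}\,|\tau|.
\end{equation}
Hence $\|H(u)\|_\times$ and $\|G(u)\|_\times$ are at most $\min\{\pi\sqrt N,\sqrt{2\pi/p_C(u)}\}$.

\section{Entanglement between two spatial modes at large particle number}\label{two}

Take two regions with $p_A,p_B,p_C>0$. The thermal cloud is described by
\begin{equation}
n=\sum_{k\ge1}\frac{|\phi_k\ra\la\phi_k|}{e^{\beta(E_k-E_0)}-1},\qquad W=1+2n-|\phi\ra\la\phi|,
\end{equation}
with $n=0$ at $T=0$. Let $\sigma=1_A-1_B$ and define
\begin{equation}\label{nu}
\nu(T)=\inf\frac{\sqrt{\la f,Wf\ra\la g,Wg\ra}}{|\la f,\sigma g\ra|},\qquad \E_\infty(T)=\ln\max\{1,1/\nu(T)\}.
\end{equation}
The infimum is over real $f,g\in L^2(D)$ with $\la g,\phi\ra=0$. The ratio has the form of the product criterion of Ref.~\cite{Mancini}. The constraint on $g$ reflects the random global phase of the condensate.

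\begin{theorem}\label{t1}
If $N\to\infty$ and $T_N\to T\in[0,\infty)$, then $\E_N(T_N)\to\E_\infty(T)$. In particular, $\E_\infty$ is continuous and the convergence is uniform on bounded temperature intervals.
\end{theorem}

The state $\rho_D$ is not close to a Gaussian state. We show that it is a phase average of a nearly Gaussian operator, and that the phase can be recovered locally. The expansion is in the spirit of local asymptotic normality \cite{Guta}, and the recovery uses the familiar idea of a quantum phase reference \cite{BRS}.

\begin{proof}
\emph{The mixture near the condensate.} Write $\zeta=\zeta_0\phi+\psi$ with $\psi\perp\phi$, and let $\xi=\|\zeta\|^2$. The reweighted law of $(\xi,\psi)$ is proportional to $\xi^Ne^{-\xi}e^{\|\psi\|^2}d\xi$ times the original Gaussian law of $\psi$, on the set $\|\psi\|^2\le\xi$. The factor $e^{\|\psi\|^2}$ changes the variances $\kappa_k$ into $\kappa_k/(1-\kappa_k)$. Since $G(u)$ ignores the global phase of $u$, we may take
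\begin{equation}
u=\sqrt{1-\|\psi\|^2/\xi}\;\phi+\psi/\sqrt\xi .
\end{equation}
Here $\xi$ is Gamma distributed with shape $N+1$, $\psi$ is an independent complex Gaussian with covariance $n$, and we condition on $\|\psi\|^2\le\xi$.

Choose $0<\delta<1$ so that $\|\psi\|^2\le\delta\xi$ implies $p_C(u)\ge p_C/4$. Before conditioning, the opposite event has probability at most $\tr\,n/(\delta N)$, by Markov's inequality. Its contribution to $\av H$ is therefore $O(N^{-1/2})$ in cross norm, and the conditioning changes the normalisation by $1+O(1/N)$. We discard this event. On its complement, (\ref{dyad}) is dominated by $e^{-p_C\tau^2/8}$.

Build $\psi$ for all temperatures from the same standard Gaussian components. Since $\xi/N\to1$, we then have $\sqrt N(u-\phi)\to\psi$ in probability, where $\psi$ from now on refers to the limiting temperature $T$.

\emph{A Gaussian limit.} For real $y$ put $\alpha=\sqrt Ne^{iy/\sqrt N}u$, so that $\alpha-\sqrt N\phi\to\psi+iy\phi$. The Weyl relations give
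\begin{equation}
|e^{\pm i\tau/\sqrt N}\alpha\ra=e^{\pm iN\sin(\tau/\sqrt N)}\,\hat D(\alpha)\,|(e^{\pm i\tau/\sqrt N}-1)\alpha\ra .
\end{equation}
The last argument tends to $\pm i\tau\phi$, and the phases asymptotically cancel the factor $e^{-2i\sqrt N\tau}$ in (\ref{H}). Let $\mathcal S$ be conjugation by the local displacement $\hat D(-\sqrt N1_D\phi)$. For any probability law $\mu$ of $y$, dominated convergence gives, in cross norm,
\begin{equation}\label{lim}
\mathcal S\int\mu(dy)\,\av H(e^{iy/\sqrt N}u)\ \to\ \Lambda_\mu:=\sqrt{\frac2\pi}\int\mu(dy)\int d\tau\,\av_\psi\,\tr_C\,\hat D(\psi+iy\phi)|i\tau\phi\ra\la-i\tau\phi|\hat D(\psi+iy\phi)^\dagger .
\end{equation}

Let $\mu_s$ be the centred Gaussian law of variance $(s-1)/4$, with $s>1$, and write $\Lambda_s=\Lambda_{\mu_s}$. For real $f,g\in L^2(D)$, use the quadratures $\hat x(f)=\hat a(f)+\hat a^\dagger(f)$ and $\hat p(g)=-i\hat a(g)+i\hat a^\dagger(g)$. We have
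\[
\la-i\tau\phi|e^{i\hat x(f)+i\hat p(g)}|i\tau\phi\ra=e^{-(\|f\|^2+\|g\|^2)/2-2\tau^2-2\tau\la f,\phi\ra}.
\]
Carrying out the Gaussian integrals over $\tau$, $\psi$ and $y$ yields
\begin{equation}
\tr\big[\Lambda_se^{i\hat x(f)+i\hat p(g)}\big]=e^{-\la f,W_Df\ra/2-\la g,W_sg\ra/2},
\end{equation}
where $W_D$ is the compression of $W$ to $L^2(D)$ and $W_s=W_D+s|1_D\phi\ra\la1_D\phi|$. These satisfy $W_D\ge p_C$ and $W_s\ge1$. The operator $\Lambda_s$ need not be positive, which does not affect the argument.

\emph{Its negativity.} Partial transposition replaces $W_s$ by $\sigma W_s\sigma$. With finitely many modes, Williamson's normal form shows that the trace norm of such a Gaussian operator is $\prod_j\max\{1,1/\nu_j\}$ \cite{VW}. Here the $\nu_j^2$ are the eigenvalues of $W_D^{1/2}\sigma W_s\sigma W_D^{1/2}$. This matrix dominates $W_D\ge1-|1_D\phi\ra\la1_D\phi|$, so at most one $\nu_j$ is below one. Thus
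\begin{equation}\label{ns}
\|\Lambda_s^\Gamma\|_1=\max\{1,1/\nu_s\},\qquad \frac1{\nu_s}=\sup_{f,g}\frac{|\la f,\sigma g\ra|}{\sqrt{\la f,W_Df\ra\la g,W_sg\ra}}.
\end{equation}

To pass to infinitely many modes, take real finite-rank projections $\Pi\uparrow1$ on $L^2(D)$ that commute with $\sigma$ and fix $1_A\phi$ and $1_B\phi$. Replace $1_D\psi$ by $\Pi1_D\psi$ in (\ref{lim}). The resulting operators converge to $\Lambda_s$ in cross norm, and the restricted suprema increase to the full one. So (\ref{ns}) holds in general.

Finally, $\nu_s^{-2}=\|W_D^{-1/2}\sigma W_s^{-1}\sigma W_D^{-1/2}\|$. By the rank-one inversion formula, $W_s^{-1}$ converges in norm as $s\to\infty$ to the operator with quadratic form $v\mapsto\sup_{g\perp\phi}\la v,g\ra^2/\la g,W_Dg\ra$. Hence $\nu_s\to\nu$ and $\|\Lambda_s^\Gamma\|_1\to e^{\E_\infty}$.

\emph{Upper bound.} By (\ref{G}), $\rho_D$ is an average of local unitary images of the left side of (\ref{lim}). Therefore $\limsup_N\|\rho_D^\Gamma\|_1\le\|\Lambda_s^\Gamma\|_1$. Now let $s\to\infty$.

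\emph{Lower bound.} Fix $\ell>0$ and divide the circle into $J=\lfloor2\pi\sqrt N/\ell\rfloor$ equal arcs centred at $\theta_j=2\pi j/J$. Let $Y$ be the mean of $\av H(e^{i\theta}u)$ over the arc centred at zero. Then $\rho_D=J^{-1}\sum_jU_{\theta_j}YU_{\theta_j}^\dagger$ and $\mathcal SY\to\Lambda_\mu$, with $\mu$ uniform on $[-\ell/2,\ell/2]$.

Consider a heterodyne measurement of the mode $v=1_A\phi/\sqrt{p_A}$. Let $Q_j$ be the positive operator for the event that the phase of the outcome lies in arc $j$. The channel
\begin{equation}
\mathcal L(X)=\sum_j\mathcal S\big[U_{\theta_j}^\dagger Q_j^{1/2}XQ_j^{1/2}U_{\theta_j}\big]
\end{equation}
is a measurement on $A$ followed by local unitaries, so it does not increase $\|X^\Gamma\|_1$. Rotational covariance gives $\mathcal L(\rho_D)=\mathcal L(Y)$.

For a coherent state $|a\ra$ of $A$, put $e(a)=\la a|1-Q_0|a\ra$. We have $\|(1-Q_0^{1/2})|a\ra\|^2\le e(a)$. Using the Cauchy-Schwarz inequality for the terms $j\ne0$,
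\begin{equation}
\big\|(\mathcal L-\mathcal S)(|a\ra\la a'|\otimes X_B)\big\|_\times\le2\big(\sqrt{e(a)}+\sqrt{e(a')}\big)\|X_B\|_1 .
\end{equation}
For the coherent states that make up $Y$, the quantity $e$ tends to the probability that
\[
y\pm\tau+\mathrm{Im}(\la v,\psi\ra+z)/\sqrt{p_A}
\]
falls outside $[-\ell/2,\ell/2]$, where $z$ is a standard complex Gaussian. At fixed $\tau$ and $\psi$, the $\mu$-average of the square root of this probability tends to zero as $\ell\to\infty$. Dominated convergence therefore gives $\liminf_N\|\rho_D^\Gamma\|_1\ge\|\Lambda_\mu^\Gamma\|_1-o_{\ell\to\infty}(1)$.

Convolving $\mu$ with $\mu_s$ mixes local displacements, so $\|\Lambda_\mu^\Gamma\|_1\ge\|\Lambda_{\mu*\mu_s}^\Gamma\|_1$. As $s\to\infty$, the measure $\mu*\mu_s-\mu_s$ tends to zero in total variation, so the right side tends to $e^{\E_\infty}$. Letting $\ell\to\infty$ completes the proof.
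\end{proof}

Since $W$ increases with $T$, the function $\E_\infty$ is non-increasing. At $T=0$ we have $W_D^{-1}=1+|1_D\phi\ra\la1_D\phi|/p_C$, and maximising $\la\sigma g,W_D^{-1}\sigma g\ra$ over unit $g\perp\phi$ gives
\begin{equation}\label{zero}
\E_\infty(0)=\frac12\ln\Big(1+\frac{4p_Ap_B}{(p_A+p_B)p_C}\Big).
\end{equation}
This special case is a three-mode Gaussian calculation of the kind performed in Ref.~\cite{Wichterich}.

\section{Entanglement, spatial coherence and the thermal cloud}\label{coh}

Every choice of $f$ and $g$ in (\ref{nu}) gives a witness. For $p_A=p_B$, the choice $f\propto1_D\phi$ and $g\propto\sigma\phi$ gives
\begin{equation}
\E_\infty\ge-\tfrac12\ln\big[(p_C+2n_+)(1+2n_-)\big],
\end{equation}
where $n_\pm$ are the thermal occupations of the normalised modes proportional to $(1_A\pm1_B)\phi$. This witness, like (\ref{nu}) itself, does not involve the number of condensed particles, which sets the strength of the long-range order. It fails once these two modes hold of order one thermal particle. The next result shows that better modes always exist, but that they recover very little.

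\begin{theorem}\label{t2}
(a) Let $\chi$ be smooth, real and compactly supported in $\Omega$, with $\la\chi,\phi\ra=1$ and with support at distance $r>0$ from $D$. For $T\ge\la\chi,\omega\chi\ra$,
\begin{equation}\label{up}
\nu(T)^2\ge1-2\|\chi\|^2e^{-r^2T}.
\end{equation}
(b) If $V$ is real analytic in $\Omega$, then $\E_\infty(T)>0$ for every finite $T$.
\end{theorem}

In physical units the exponent in (\ref{up}) is $4\pi r^2/\lambda_T^2$, where $\lambda_T$ is the thermal wavelength. The length $r$ measures the size of the unobserved region, so the bound applies even when $A$ and $B$ touch.

\begin{proof}
(a) Put $v=e^{-\beta\omega/2}\chi=\phi+v_\perp$, with $v_\perp\perp\phi$. We first bound $v$ on $D$ by Davies' method \cite{Davies}. For $w=a\min\{\mathrm{dist}(\cdot,\mathrm{supp}\,\chi),r\}$, the real part of the form of $e^w\omega e^{-w}$ is at least $-a^2$. Hence $\|1_Dv\|\le e^{a^2\beta/2-ar}\|\chi\|$. Taking $a=r/\beta$ gives $\|1_Dv\|^2\le\|\chi\|^2e^{-r^2T}$.

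By the Cauchy-Schwarz inequality,
\[
\la f,v_\perp\ra^2\le\la f,nf\ra\la\chi,(1-e^{-\beta\omega})\chi\ra\le\beta\la\chi,\omega\chi\ra\la f,nf\ra\le\la f,nf\ra .
\]
For $f\in L^2(D)$ it follows that $\la f,\phi\ra^2\le2\la f,nf\ra+2\|1_Dv\|^2\|f\|^2$. Thus $\la f,Wf\ra\ge(1-2\|1_Dv\|^2)\|f\|^2$. For $g\perp\phi$ we have $\la g,Wg\ra\ge\|g\|^2$, and (\ref{up}) follows.

(b) Suppose that real functions $f_A\in L^2(A)$ and $f_B\in L^2(B)$ satisfy
\begin{equation}\label{ctrl}
\la f_X,\phi\ra=1,\qquad\la f_X,nf_X\ra\le\tfrac14\qquad(X=A,B).
\end{equation}
Set $f=f_A+f_B$, $g=f_A-f_B$ and $F=\|f_A\|^2+\|f_B\|^2$. Then $g\perp\phi$, $\la f,\sigma g\ra=F$ and $\la f,Wf\ra+\la g,Wg\ra\le2F-2$. Therefore $\nu\le1-1/F$, and
\begin{equation}\label{low}
\E_\infty\ge1/F .
\end{equation}

For $T=0$ such functions clearly exist. For $T>0$ we use a density argument of Reeh-Schlieder type \cite{RS}. It suffices that $f\mapsto(\la f,\phi\ra,n^{1/2}f)$ maps $L^2(A)$ onto a dense subspace of $\mathbb R\oplus\phi^\perp$, and likewise for $B$. If $(c,\psi)$ is orthogonal to the range, then $c\phi+n^{1/2}\psi$ vanishes on $A$. This function has the form $\sum_kb_ke^{-\beta E_k/2}\phi_k$ with square-summable $b_k$. Multiplying the $k$th term by $\cosh(s\sqrt{E_k})$ produces a solution of the elliptic equation $(\partial_s^2+\Delta-V)\Psi=0$, so the function is real analytic. It vanishes on a set of positive measure and hence everywhere, which forces $c=0$ and $\psi=0$.
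\end{proof}

\section{Specific examples: the box and the harmonic trap}\label{ex}

Call a configuration \emph{regular} if the trap is a cube with hard walls or a harmonic trap, the regions are non-empty bounded open sets with Lipschitz boundaries, and $C$ contains a ball. Both parts of Theorem \ref{t2} then apply. In the cube the exponential law is sharp: there are constants $c_1,c_2>0$, depending on the geometry, such that for all large $T$
\begin{equation}\label{twosided}
e^{-c_1T}\le\E_\infty(T)\le e^{-c_2T}.
\end{equation}

The upper bound follows from (\ref{up}). For the lower bound, we treat (\ref{ctrl}) as a control problem for the heat equation. Let $\Pi$ project onto the modes with $\omega\le E_*$. The spectral inequality for the Dirichlet cube \cite{EV,Survey} states that, for a non-empty open set $A$, there is a constant $c$ independent of $E_*$ such that
\begin{equation}
\|v\|\le ce^{c\sqrt{E_*}}\|1_Av\|\qquad\text{whenever }v=\Pi v .
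\end{equation}
Take $f_A=1_A(\Pi1_A\Pi)^{-1}\phi$, with the inverse taken on the range of $\Pi$. Then $\Pi f_A=\phi$, and
\[
\|f_A\|^2\le c^2e^{2c\sqrt{E_*}},\qquad\la f_A,nf_A\ra\le\frac{\|f_A\|^2}{e^{E_*/T}-1}.
\]
Choose $E_*=a^2T^2$ with $a$ a sufficiently large constant. Condition (\ref{ctrl}) then holds for all $T\ge1$, and $\|f_A\|^2\le c^2e^{2caT}$. The same construction in $B$, together with (\ref{low}), proves (\ref{twosided}).

The temperature scale in these results is set by the trap alone. In the coherence experiment \cite{Bloch} considered in Ref.~\cite{Heaney}, the trap frequencies of $13$ Hz and $140$ Hz correspond to about $0.6$ nK and $7$ nK, whereas $T_C$ is above $400$ nK. Theorem \ref{t1} takes $N\to\infty$ at bounded $T$, and so does not reach temperatures comparable to $T_C$. That requires a separate argument, which we now give.

\section{Multi-mode entanglement through the phase transition}\label{multi}

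\subsection{A bound for every trap, temperature and particle number}

Consider $M$ regions at $T>0$, and define
\begin{align}
q&=\inf\{p_C(v):\ \|v\|=1,\ v\in\mathrm{span}(\phi_j,\phi_k)\text{ for some }j\ne k\},\\
\epsilon&=\max_i\sum_{j,k}\frac{\bar n_j}{N}\,\la\phi_j,1_{A_i}\phi_k\ra^2\,t_{jk},\qquad t_{jk}=\Big|\tanh\frac{E_j-E_k}{2T}\Big|.
\end{align}
The first quantity measures how well $C$ overlaps the eigenmodes. The second measures the energy change, relative to $T$, caused by localising a particle in a region. In this subsection $\lesssim$ hides only absolute constants.

\begin{theorem}\label{t3}
If $q>0$, there is a fully separable state $\rho_{\rm sep}$ of $A_1,\dots,A_M$ such that
\begin{equation}
\|\rho_D-\rho_{\rm sep}\|_\times\lesssim(M/q)^{3/2}\,\epsilon^{1/6}.
\end{equation}
\end{theorem}

We will show that a little phase noise makes $\rho_D$ nearly separable, and that $\rho_D$ hardly changes under that much noise. Both steps need $p_C(u)$ to be rarely small.

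\begin{lemma}
Conditionally on the moduli $|u_k|$, we have $\av e^{-sp_C(u)}\lesssim(q^2s)^{-3/4}$ for all $s>0$. Consequently $(\av\,p_C(u)^{-2/3})^{3/4}\lesssim1/q$, again conditionally on the moduli.
\end{lemma}

\begin{proof}
Call $|u_k|^2$ the weight of $k$. Suppose first that the total weight outside the two heaviest indices is at most $q/16$. The triangle inequality then gives $p_C(u)\ge q/2$, and the claim follows.

Otherwise the indices split into three groups, each of weight at least $q/80$. If the second largest weight is at least $q/80$, take the two heaviest indices as singletons. If it is not, fill two groups with indices other than the heaviest, stopping as soon as each reaches $q/80$.

Let $g_k$ be jointly complex Gaussian variables with covariances $\la\phi_j,1_C\phi_k\ra$, so that each has variance at least $q$. Then $e^{-sp_C(u)}=\av_g\exp(2i\sqrt s\,\mathrm{Re}\sum_ku_kg_k)$. Averaging over the phases gives $\av_g\prod_kJ_0(2\sqrt s|u_kg_k|)$.

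The behaviour of the Bessel function at zero and at infinity implies $|J_0(2x)|\le(1+c_0x^2)^{-1/4}$ for some $c_0>0$. The product is therefore at most $\prod_{i=1}^3(c_0sY_i)^{-1/4}$ in modulus, where $Y_i$ sums $|u_kg_k|^2$ over group $i$. Each $Y_i/\av_gY_i$ is a convex combination of unit exponential variables, so Jensen's inequality bounds its moment of order $-3/4$ by $\Gamma(1/4)$. Since $\av_gY_i\ge q^2/80$, H\"older's inequality proves the first claim. The second follows from $p^{-2/3}=\Gamma(2/3)^{-1}\int_0^\infty s^{-1/3}e^{-sp}ds$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\hat N_i$ count the particles in $A_i$. For $0<a\le\pi$, let $\Phi$ average over conjugations by $\prod_ie^{i\theta_i\hat N_i}$, with the $\theta_i$ independent and uniform on $[-a,a]$. Put $b=a\sqrt N$.

\emph{The dephased state is nearly separable.} For integer $y$, define the Hermitian filters
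\[
F_y=(4\pi a)^{-1/2}\int_{-a}^ad\theta\,e^{i\theta(\hat N_i-y)}
\]
on region $i$. They obey $\sum_yF_y^2=1$ and
\begin{equation}\label{filter}
\sum_ye^{ity}F_yXF_y=\frac1{2a}\int d\theta\,e^{i(\theta+t)\hat N_i}Xe^{-i\theta\hat N_i}.
\end{equation}
The integral is over those $\theta\in[-a,a]$ for which $\theta+t\in[-a,a]$ modulo $2\pi$. The omitted part of $[-a,a]$ has length at most $|t|$, and is empty if $a=\pi$.

Fix $u$, and put $\alpha=\sqrt Nu$, $\alpha_i=1_{A_i}\alpha$ and $\lambda=Np_C(u)$. Let $\pi_\lambda$ be the Poisson distribution of mean $\lambda$, extended by zero to negative integers. The operator
\begin{equation}
\Sigma(u)=\frac1{w_N}\sum_{y_1,\dots,y_M}\pi_\lambda\Big(N-\sum_iy_i\Big)\bigotimes_iF_{y_i}|\alpha_i\ra\la\alpha_i|F_{y_i}
\end{equation}
is positive and fully separable. Insert
\[
\pi_\lambda(m)=\int_{-\pi}^\pi\frac{dt}{2\pi}\,e^{-imt}e^{\lambda(e^{it}-1)}
\]
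and apply (\ref{filter}) in each region. If no angles were omitted, the result would be $\Phi(w_N^{-1}\tr_C\hat P_N|\alpha\ra\la\alpha|)$, whose average over the global rotations $U_\theta$ is $\Phi G(u)$. The omitted angles make up a fraction at most $\min\{1,M|t|/2a\}$ of $[-a,a]^M$, and the operators being integrated are products of cross norm one.

Let $\bar\Sigma$ be the average of $\Sigma(u)$ over $u$ and over global rotations. Substituting $t=2\tau/\sqrt N$ and using the Lemma,
\begin{equation}\label{e1}
\|\bar\Sigma-\Phi\rho_D\|_\times\lesssim\int d\tau\,\av e^{-p_C(u)\tau^2/2}\min\Big\{1,\frac{M|\tau|}b\Big\}\lesssim q^{-3/2}\sqrt{M/b}.
\end{equation}
The left side vanishes when $a=\pi$.

\emph{Dephasing changes little.} Integrating along the rotations gives $\|\Phi\rho_D-\rho_D\|_\times\le a\sum_i\|[\hat N_i,\rho_D]\|_\times$. Fix $i$, and let $R$ be any bounded one-particle operator satisfying
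\begin{equation}\label{R}
RK+KR^\dagger=i[1_{A_i},K].
\end{equation}
Let $\hat R$ be the sum of $R$ over the $N$ particles. Since $\rho_N\propto K^{\otimes N}$, we have $i[\hat N_i,\rho_N]=\hat R\rho_N+\rho_N\hat R^\dagger$. We insert (\ref{mix}) and use
\begin{equation}\label{split}
\hat R|u^{\otimes N}\ra=N\la u,Ru\ra|u^{\otimes N}\ra+\sqrt{N/w_N}\,\hat P_N\hat a^\dagger(v)|\sqrt Nu\ra,\qquad v=Ru-\la u,Ru\ra u\perp u .
\end{equation}
The first term and its adjoint contribute $\av[S\,G(u)]$, where $S=2N\,\mathrm{Re}\la u,Ru\ra$.

The second term is $\sqrt N$ times an expression like (\ref{G}) and (\ref{H}), with $|\alpha_\tau\ra$ replaced by $\hat a^\dagger(v')|\alpha_\tau\ra$. Here $v'$ is $v$ times a phase. Because $v'\perp\alpha_\tau$,
\[
\hat a^\dagger(v')|\alpha_\tau\ra=\sum_X\big(\hat a^\dagger(1_Xv')-\la\alpha_\tau,1_Xv'\ra\big)|\alpha_\tau\ra,
\]
where $X$ runs over $A_1,\dots,A_M,C$. Each summand is a product vector of norm $\|1_Xv\|$. With $x$ as in (\ref{dyad}), the regions $A_i$ contribute at most $\sqrt M\|v\|e^{-x^2/2}$ to the cross norm of the integrand. For $X=C$, the trace produces the factor $\la\alpha_{-\tau}-\alpha_\tau,1_Cv'\ra$, so the contribution is at most $\|v\|xe^{-x^2/2}\le\|v\|e^{-x^2/4}$. Integration over $\tau$ gives
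\begin{equation}
\|[\hat N_i,\rho_D]\|_\times\lesssim\av\Big[p_C(u)^{-1/2}\big(|S|+\sqrt{MN}\|Ru\|\big)\Big].
\end{equation}

Given the moduli, $S$ and $Ru$ are multilinear polynomials of degree at most two in independent uniform phases and their conjugates. By Bonami's inequality \cite{Bonami}, their $L^4$ norms are bounded by an absolute constant times their $L^2$ norms. We apply H\"older's inequality with exponents $4/3$ and $4$ conditionally on the moduli, use the Lemma, and then average over the moduli. The result is
\begin{equation}\label{comm}
\|[\hat N_i,\rho_D]\|_\times\lesssim q^{-1}\big(\av S^2+MN\,\av\|Ru\|^2\big)^{1/2}.
\end{equation}

It remains to choose $R$. We use a truncation of the symmetric logarithmic derivative \cite{BC}. With $I_{jk}=\la\phi_j,1_{A_i}\phi_k\ra$, set
\[
R_{jk}=iI_{jk}\,\frac{\kappa_k-\kappa_j}{\kappa_k+\kappa_j}\quad(j,k\le m),\qquad R_{jk}=iI_{jk}\quad\text{otherwise}.
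\]
This operator is bounded and satisfies (\ref{R}). Its Hermitian part is the finite block, in which $|R_{jk}|=|I_{jk}|t_{jk}$. As $m\to\infty$,
\[
N\av\|Ru\|^2=\sum_{j,k}\bar n_j|R_{kj}|^2\to\sum_{j,k}\bar n_jI_{jk}^2t_{jk}^2\le N\epsilon .
\]

For $N=1$ we simply use $|S|\le2\|Ru\|$. For $N\ge2$, averaging over the phases gives
\[
\av S^2=\frac{4N}{N-1}\sum_{j\ne k\le m}I_{jk}^2t_{jk}^2\la\hat n_j\hat n_k\ra .
\]
The canonical ideal gas obeys the known identity $(\kappa_j-\kappa_k)\la\hat n_j\hat n_k\ra=\kappa_k\bar n_j-\kappa_j\bar n_k$. Indeed, it holds for the grand canonical occupations $z\kappa_j/(1-z\kappa_j)$, and one multiplies by the grand partition function and extracts the coefficient of $z^N$. For $\kappa_j>\kappa_k$ it implies $t_{jk}\la\hat n_j\hat n_k\ra\le\bar n_j/2$, and hence $\av S^2\le8N\epsilon$. Inserting these bounds in (\ref{comm}),
\begin{equation}\label{e2}
\|\Phi\rho_D-\rho_D\|_\times\lesssim b\,M^{3/2}q^{-1}\sqrt\epsilon .
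\end{equation}

Finally take $a=\min\{\pi,\epsilon^{-1/3}N^{-1/2}\}$ and add (\ref{e1}) and (\ref{e2}). Normalising $\bar\Sigma$ at most doubles the error, because $\|\bar\Sigma\|_\times=\tr\,\bar\Sigma$.
\end{proof}

\subsection{The box and the harmonic trap at all temperatures}

\begin{theorem}\label{t4}
For a regular configuration there is a constant $c$, depending only on the trap and the regions, such that for all $N\ge1$ and $T\ge2$ some fully separable state satisfies
\begin{equation}\label{unif}
\|\rho_D-\rho_{\rm sep}\|_\times\le c\,(T^{-1/2}\ln T)^{1/6}.
\end{equation}
For two regions, $\E_N\to\E_\infty$ uniformly on $[0,\infty)$. As $N\to\infty$, we have $\E_N(T_N)\to0$ if and only if $T_N\to\infty$.
\end{theorem}

\begin{proof}
We use the product eigenbases, and constants may now depend on the geometry.

\emph{Positivity of $q$.} In the harmonic trap, $\|1_D\phi_j\|\to0$ as $j\to\infty$, since $D$ is bounded and the suprema of the Hermite functions tend to zero. Along any sequence of pairs $j\ne k$, pass to a subsequence in which each index is constant or diverges. If both are constant, the Gram matrix on $C$ is non-singular by analyticity. Otherwise it tends to a diagonal matrix with positive entries. Thus $q>0$.

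In the cube of side $L$, restrict to a small cube inside $C$, on which the Gram matrix elements factorise. It suffices to show, on an interval $I$, that the norms of the sine modes are bounded below and that their normalised overlaps are bounded away from one. The matrix elements are $\gamma(j-k)-\gamma(j+k)$, where $\gamma(m)=L^{-1}\int_I\cos(m\pi x/L)\,dx$. Since $\gamma(m)\to0$, we have $\gamma_*=\sup_{m\ne0}|\gamma(m)|<\gamma(0)$, which bounds the norms below. If both indices diverge, the normalised overlap is asymptotically at most $\gamma_*/\gamma(0)$. If only one diverges, it tends to zero. Fixed pairs are linearly independent on $I$. So again $q>0$.

\emph{Smallness of $\epsilon$.} In both traps $|\phi_j|\lesssim1$ and $|\nabla\phi_j|\lesssim\sqrt{E_j}$ pointwise. Let $\chi$ be $1_{A_i}$ mollified on a scale $\delta\le1$. It differs from $1_{A_i}$ only in a layer of volume $O(\delta)$. Since $(h-E_j)\chi\phi_j=-2\nabla\chi\cdot\nabla\phi_j-\phi_j\Delta\chi$,
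\[
\|(1_{A_i}-\chi)\phi_j\|^2\lesssim\delta,\qquad\|(h-E_j)\chi\phi_j\|^2\lesssim E_j\delta^{-1}+\delta^{-3}.
\]
The spectral weight of $1_{A_i}\phi_j$ on $\{\beta|h-E_j|>x\}$ is therefore
\begin{equation}\label{weight}
\lesssim\delta+\beta^2x^{-2}(E_j\delta^{-1}+\delta^{-3}).
\end{equation}

The ratio $\bar n_j/\kappa_j=\sum_{l=1}^N\kappa_j^{l-1}Z_{N-l}/Z_N$ is non-increasing in $E_j$. So the mean energy per particle is at most its Boltzmann value, which is $O(T)$ for $T\ge2$. Average (\ref{weight}) with the weights $\bar n_j/N$ and take $\delta=\sqrt\beta/x$. For $\sqrt\beta\le x\le1$ the result is $O(\sqrt\beta/x)$, and for smaller $x$ we bound the weight by one. Since $t_{jk}\le\min\{1,\beta|E_j-E_k|\}$, integration over $x\in[0,1]$ gives $\epsilon\lesssim T^{-1/2}\ln T$. Theorem \ref{t3} now yields (\ref{unif}).

\emph{Two regions.} We have $\E_N\le\ln(1+\|\rho_D-\rho_{\rm sep}\|_\times)$. Hence all the $\E_N$, and their limit $\E_\infty$, are uniformly small at large $T$. Together with Theorem \ref{t1}, this gives uniform convergence. The last assertion follows because $\E_\infty$ is continuous, is positive by Theorem \ref{t2}, and tends to zero.
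\end{proof}

In three dimensions, put $T=tT_C$ with any fixed $t>0$. Then $\E_N=O(N^{-1/18}(\ln N)^{1/6})$ in the box and $\E_N=O(N^{-1/36}(\ln N)^{1/6})$ in the harmonic trap. For $t<1$ the condensate fractions tend to $1-t^{3/2}$ and $1-t^3$ respectively, so the entanglement disappears while long-range order remains.

\section{Discussion and conclusion}\label{end}

We have replaced the approximate witness of Ref.~\cite{Heaney} by the exact large-$N$ value (\ref{nu}) of the logarithmic negativity, and the picture changes in two ways. At low temperature there is no minimum occupation probability for entanglement. At $T=0$, the witness of Ref.~\cite{Heaney} is positive only if $p_A=p_B>1/3$, whereas (\ref{zero}) is always positive, in agreement with Ref.~\cite{Simon}. Theorem \ref{t2} extends this to every finite temperature. On the other hand, the amount of entanglement is not governed by $T_C$. It is already exponentially small when the thermal wavelength is well below the size of the unobserved region.

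The mechanism is visible in the proofs. Entanglement in the ideal gas relies on the fixed particle number, which supplies the single negative term in $W$. Thermal modes that live almost entirely in $C$ exchange particles with the condensate and conceal this constraint from $A$ and $B$. A few such excitations suffice, however large the condensate is.

Several questions remain. The exponential bounds concern the limit $N\to\infty$ at fixed $T$. Uniformly in $N$ we have proved only the power law (\ref{unif}), which we do not expect to be optimal, and we have not evaluated its constant for a particular experiment. Our results require part of the gas to be traced out, so they do not cover regions that fill the trap, as in the tripartite example of Ref.~\cite{Heaney}. Finally, interactions introduce quantum depletion, a second source of entanglement \cite{Mathe}, and it would be interesting to know how they modify (\ref{nu}).

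\end{document}
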